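\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\mathcal{B}_1}
\newcommand{\rv}{\vec{r}}
\newcommand{\av}{\vec{a}}
\newcommand{\kv}{\vec{k}}
\newcommand{\nv}{\vec{n}}
\newcommand{\jv}{\vec{\jmath}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\tff}{\mathcal{E}^{\mathrm{TF}}}
\newcommand{\tfe}{E^{\mathrm{TF}}}
\newcommand{\half}{\tfrac12}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Energy and Circulation in Fast Rotating\\ Bose-Einstein Condensates: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
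\maketitle

\begin{abstract}
We consider the two-dimensional Gross-Pitaevskii energy of a condensate in a rotating disc, with coupling $1/\eps^2$ and angular velocity $\Omega$. For $|\log\eps|\ll\Omega\ll 1/(\eps^2|\log\eps|)$ the first correction to the Thomas-Fermi energy was determined by Correggi and Yngvason, using the theory of Ginzburg-Landau vortices. We give a short, self-contained proof of their theorem, with an explicit remainder. The lower bound requires no vortex balls. It follows by averaging the inequality $n^2\geq n$ for winding numbers over circles and applying Plancherel's theorem.
\end{abstract}

\section{Introduction}

A rotating Bose-Einstein condensate lowers its energy by forming quantized vortices. In Gross-Pitaevskii (GP) theory with a large coupling constant $1/\eps^2$, the first vortices appear at angular velocities $\Omega$ of order $|\log\eps|$, see \cite{A,IM}. In a flat trap of finite radius the centrifugal force opens a hole in the density at $\Omega\sim1/\eps$, and at $\Omega\sim 1/(\eps^2|\log\eps|)$ the vortices leave the remaining annulus \cite{FB,CRY}. The leading term of the ground state energy is the minimum of a Thomas-Fermi (TF) functional \cite{CDY}. Correggi and Yngvason \cite{CY} found the next term, which is the energy of the vortices, in the whole range
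\begin{equation}\label{range}
|\log\eps|\ll\Omega\ll\frac1{\eps^2|\log\eps|}.
\end{equation}

The difficult half of their theorem is the lower bound. In \cite{CY} the minimizer is bounded pointwise and divided by the TF profile, and the trap is cut into cells. After a rescaling, each cell is treated with a theorem of Sandier and Serfaty on the Ginzburg-Landau (GL) energy between the critical fields \cite{SS1}, see also \cite{SS2}. That theorem depends in turn on the construction of growing and merging vortex balls due to Jerrard \cite{J} and Sandier \cite{S}. The extensions to other traps in \cite{CPRY1,CPRY2} take the same route.

In this paper we replace all these steps by a direct argument that never locates the vortices. We consider the circulation of the current along \emph{every} circle of radius $R$. The winding number $n$ of the phase on such a circle is an integer, and its average over the centers is close to $\Omega R^2/2$. Since $n^2\geq n$, the circulation cannot be small in mean square. Plancherel's theorem allows us to add the contributions of all radii, and this produces the logarithm with the right constant. Neither the GP equation nor any result of GL theory is used.

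The ingredients have a history. The decomposition of a Coulomb energy into contributions of balls of all centers and radii is due to Fefferman and de la Llave \cite{FL}, see also \cite{HS}. The inequality $n^2\geq n$ is a case of Yamada's bound on the variance of a particle number \cite{Y}. The two ideas appear together in the exchange energy estimate of \cite{LSY}, and the relation between logarithmic energy and number variance in discs is studied for point processes in \cite{L,HL}. Our estimate of the modulus on a circle is a variant of one in \cite{J}. What we add is that these ideas apply directly to the current of a wave function, with winding numbers of either sign, and that the vortex cores are then controlled by a single inequality on each circle. For the upper bound we use a vortex lattice as in \cite{CY}. We take it exactly periodic, as is customary in GL theory \cite{SS1,SS2}, which makes multipole estimates unnecessary.

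\section{The Mathematical Setting}

Let $\bo\subset\R^2$ be the unit disc. For $\rv=(x,y)$ we write $r=|\rv|$ and $\rv^{\,\perp}=(-y,x)$. Given $0<\eps<1$ and $\Omega>0$, put
\[
\vec A=\half\Omega\,\rv^{\,\perp},\qquad D=\nabla-i\vec A,\qquad \omega=\eps\Omega .
\]
The GP functional and its ground state energy are
\begin{align}
\gpf[\Psi]&=\int_{\bo}\diff\rv\,\left\{|D\Psi|^2-\frac{\Omega^2r^2|\Psi|^2}{4}+\frac{|\Psi|^4}{\eps^2}\right\},\\
\gpe&=\inf\left\{\gpf[\Psi]\;:\;\Psi\in H^1(\bo),\ \|\Psi\|_2=1\right\}.
\end{align}
The TF energy $\tfe$ is the infimum of
\[
\tff[\sigma]=\frac1{\eps^2}\int_{\bo}\diff\rv\,\left\{\sigma^2-\frac{\omega^2r^2\sigma}{4}\right\}
\]
over all $\sigma\geq0$ in $L^2(\bo)$ with $\int\sigma=1$.

Let $W=\lambda+\omega^2r^2/8$, with the constant $\lambda$ chosen so that the positive part $\rho=[W]_+$ has integral one over $\bo$. Writing $W=\rho-[W]_-$ and completing the square, we find for every admissible $\sigma$
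\[
\eps^2\left(\tff[\sigma]-\tff[\rho]\right)=\int_{\bo}\left\{(\sigma-\rho)^2+2[W]_-\,\sigma\right\}.
\]
Hence $\rho$ is the TF minimizer. Moreover, for normalized $\Psi$,
\begin{equation}\label{split}
\gpf[\Psi]-\tfe\geq K+P,\qquad K\equiv\int_{\bo}|D\Psi|^2,\quad P\equiv\frac1{\eps^2}\int_{\bo}\left(|\Psi|^2-\rho\right)^2,
\end{equation}
with equality if $\Psi$ vanishes wherever $\rho$ does.

From now on $C$ denotes positive absolute constants. With $m\equiv1+\omega$, the radial Lipschitz function $\rho$ satisfies (see the Appendix)
\begin{equation}\label{tf}
0\leq\rho\leq m,\qquad 0\leq\rho'(r)\leq m^2,\qquad |\{\rho>0\}|\leq C/m .
\end{equation}
The healing length at density $m$ is $t\equiv\eps/\sqrt m$, while the distance between vortices is of order $\Omega^{-1/2}$. We compare the two lengths by means of
\begin{equation}\label{gamma}
\gamma\equiv t^2\Omega=\frac{\eps^2\Omega}{1+\eps\Omega}<\eps,\qquad L\equiv|\log\gamma| .
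\end{equation}

\section{The Main Results}

Our aim is the main theorem of \cite{CY}, stated there as Theorem 3.2. The notation $a\lesssim b$ means that $a/b$ stays bounded as $\eps\to0$.

\begin{teo}[Ground state energy asymptotics \cite{CY}]\label{main}
Let $\eps\to0$. For $|\log\eps|\ll\Omega\lesssim\eps^{-1}$,
\begin{equation}\label{main1}
\gpe=\tfe+\half\Omega\,|\log(\eps^2\Omega)|\,(1+o(1)),
\end{equation}
and for $\eps^{-1}\lesssim\Omega\ll\eps^{-2}|\log\eps|^{-1}$,
\begin{equation}\label{main2}
\gpe=\tfe+\half\Omega\,|\log\eps|\,(1+o(1)).
\end{equation}
\end{teo}

We treat both regimes at once, in terms of the parameter
\begin{equation}
\eta\equiv\left(m^2L/\Omega\right)^{1/4}+L^{-1/2}.
\end{equation}

\begin{teo}[Explicit remainder]\label{quant}
There is an absolute constant $\eta_0>0$ such that, whenever $\eta\leq\eta_0$,
\begin{equation}
\left|\gpe-\tfe-\half\Omega L\right|\leq C\eta\,\Omega L .
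\end{equation}
\end{teo}

To deduce Theorem \ref{main}, note that \eqref{range} holds in both of its regimes. For $\Omega\geq1$ we have $\eps^2/2\leq\gamma<\eps$, so $L$ is of order $|\log\eps|$. Therefore
\[
m^2L/\Omega\leq 2L/\Omega+2\eps^2\Omega L\to0,
\]
and $\eta\to0$. Finally, by \eqref{gamma}, $L=|\log(\eps^2\Omega)|+O(1)$ if $\Omega\lesssim1/\eps$, and $L=|\log\eps|+O(1)$ if $1/\eps\lesssim\Omega$. This gives \eqref{main1} and \eqref{main2}.

Theorem \ref{quant} is the combination of Propositions \ref{upper} and \ref{lower} below. In their proofs $\eta$ is assumed to be sufficiently small, and we use repeatedly that
\begin{equation}\label{small}
m^2\leq\eta^4\,\Omega/L,\qquad \gamma\leq 1/L\leq\eta^2 .
\end{equation}

\section{Energy Upper Bound}

The trial function is
\begin{equation}
\Psi=c\,w\,\xi\,g ,
\end{equation}
where $g$ is the phase factor of a square lattice of vortices, $\xi$ cuts out their cores, $w$ is a regularization of $\sqrt\rho$, and $c>0$ normalizes $\Psi$.

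Let $\ell=(2\pi/\Omega)^{1/2}$, $\mathcal L=\ell\Z^2$ and $Q=[-\ell/2,\ell/2]^2$. By \eqref{small}, $m\ell\leq\eta$ and $t<\ell/2$. Let $G$ be a $\Z^2$-periodic solution of $\Delta G=2\pi(\sum_{\vec p\in\Z^2}\delta_{\vec p}-1)$, i.e., a Green function of the unit torus. The difference $G-\log r$ has constant Laplacian in a neighborhood of $[-\half,\half]^2$ and is therefore smooth there. Thus $h(\rv)=G(\rv/\ell)$ satisfies
\begin{equation}\label{h}
\Delta h=2\pi\sum_{\vec p\in\mathcal L}\delta_{\vec p}-\Omega,\qquad |\nabla h|\leq\frac1r+\frac C\ell\quad\text{on }Q .
\end{equation}
The field $\vec A+(\nabla h)^\perp$ has curl $2\pi\sum_{\vec p\in\mathcal L}\delta_{\vec p}$, so its circulations lie in $2\pi\Z$. It is consequently the gradient of the phase of a smooth function $g$ on $\R^2\setminus\mathcal L$ with $|g|=1$, and $Dg=ig\,(\nabla h)^\perp$. We set
\begin{equation}
\xi(\rv)=\min\left\{1,\frac{\dist(\rv,\mathcal L)}t\right\},\qquad w=\frac{\rho}{\sqrt{\rho+\gamma m}} .
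\end{equation}
Both $w$ and $\xi g$ are Lipschitz on $\bo$, so $\Psi\in H^1(\bo)$.

\begin{pro}[Energy upper bound]\label{upper}
For small $\eta$, $\ \gpe\leq\tfe+\half\Omega L\,(1+C\eta)$.
\end{pro}

\begin{proof}
Since $\Psi$ vanishes where $\rho$ does, equality holds in \eqref{split}, and we have to estimate $K$ and $P$.

Let $F\geq0$ be $\mathcal L$-periodic, with mean $\langle F\rangle$ over $Q$. On each translate $Q'$ of $Q$ by a lattice vector we bound $\rho$ by its supremum over $Q'\cap\bo$. As $\rho$ is nondecreasing, this supremum is at most $\rho(\min\{r+2\ell,1\})$ for every $\rv\in Q'$. Hence
\begin{equation}\label{riemann}
\int_{\bo}\rho F\leq\langle F\rangle\left(\int_{r\leq1-2\ell}\diff\rv\,\rho(r+2\ell)+8\pi\ell m\right)\leq(1+C\eta)\langle F\rangle .
\end{equation}
We shall apply this to two functions. By \eqref{h}, and because $|Q|=2\pi/\Omega$ and $\ell^2/t^2=2\pi/\gamma$,
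\begin{align}
\langle1-\xi^2\rangle&\leq\gamma/2,\label{mean1}\\
\left\langle2|\nabla\xi|^2+\xi^2|\nabla h|^2\right\rangle&\leq\frac{\Omega}{2\pi}\left(2\pi\log\frac\ell t+C\right)\leq\half\Omega L+C\Omega .\label{mean2}
\end{align}

We begin with $P$. On $\{\rho>0\}$ we have $0\leq\rho-w^2\leq\gamma m$, and $w=0$ elsewhere. By \eqref{tf}, \eqref{riemann} and \eqref{mean1}, the nonnegative function
\[
\rho-w^2\xi^2=(\rho-w^2)+w^2(1-\xi^2)
\]
thus has integral at most $C\gamma$. It follows that $1\leq c^2\leq1+C\gamma$ and $\||\Psi|^2-\rho\|_1\leq C\gamma$. Since also $\||\Psi|^2-\rho\|_\infty\leq Cm$,
\begin{equation}\label{Pbound}
P\leq C\eps^{-2}m\gamma=C\Omega .
\end{equation}

For $K$ we note that $|w'|\leq\rho'/\sqrt{\rho+\gamma m}$, so that by \eqref{tf}
\[
\int_{\bo}|\nabla w|^2\leq2\pi m^2\int_0^1\frac{\rho'\,\diff r}{\rho+\gamma m}\leq2\pi m^2\log(1+1/\gamma)\leq Cm^2L .
\]
Because $w$ and $\xi$ are real, with $w^2\leq\rho$ and $0\leq\xi\leq1$,
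\[
c^{-2}|D\Psi|^2=|\nabla(w\xi)|^2+w^2\xi^2|\nabla h|^2\leq2|\nabla w|^2+\rho\left(2|\nabla\xi|^2+\xi^2|\nabla h|^2\right).
\]
Now \eqref{riemann} and \eqref{mean2} give
\[
K\leq(1+C\gamma)\left\{Cm^2L+(1+C\eta)\left(\half\Omega L+C\Omega\right)\right\}.
\]
Together with \eqref{Pbound} and \eqref{small} this proves the claim.
\end{proof}

\section{Energy Lower Bound}

Since $\gpf$ is continuous on $H^1(\bo)$, it suffices to consider normalized functions $\Psi$ that are smooth up to the boundary. In view of \eqref{split} we may also assume
\begin{equation}\label{apriori}
K+P\leq\Omega L,
\end{equation}
for otherwise there is nothing to prove. We define a current by
\begin{equation}
\jv=\frac{\operatorname{Im}(\overline\Psi\,D\Psi)}{|\Psi|}
\end{equation}
at the points of $\bo$ where $\Psi\neq0$, and by $\jv=0$ in the rest of the plane. Then $|\jv\,|\leq|D\Psi|$ in $\bo$, so $\|\jv\,\|_2^2\leq K$. Where $\Psi=|\Psi|e^{i\phi}\neq0$ we have $\jv=|\Psi|(\nabla\phi-\vec A)$. With $\nv=(\cos\vartheta,\sin\vartheta)$, the circulation of $\jv$ along the circle $\mathcal C(\av,R)$ of center $\av\in\R^2$ and radius $R$ is
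\begin{equation}\label{circ}
\Gamma_R(\av)=R\int_0^{2\pi}\diff\vartheta\;\jv\,(\av+R\nv)\cdot\nv^{\perp}.
\end{equation}
The symbol $\oint$ stands for integration over $\mathcal C(\av,R)$ with respect to arc length.

The first lemma bounds the kinetic energy from below in terms of circulations.

\begin{lem}[Sum over radii]\label{plancherel}
\begin{equation}
K\geq\frac1{2\pi^2}\int_0^\infty\frac{\diff R}{R^3}\,\|\Gamma_R\|_{L^2(\R^2)}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $J_0,J_1$ be the Bessel functions and $k=|\kv|$. We have
\[
\int_0^{2\pi}\diff\vartheta\,e^{iR\kv\cdot\nv}\,\nv^\perp=2\pi i\,J_1(kR)\,\kv^\perp/k ,
\]
so the Fourier transform of \eqref{circ} obeys $|\widehat\Gamma_R(\kv)|\leq2\pi R\,|J_1(kR)|\,|\widehat{\jv}\,(\kv)|$. The relations $J_0'=-J_1$ and $J_1'(u)=J_0(u)-J_1(u)/u$ give $(J_0^2+J_1^2)'=-2J_1^2/u$. Since $J_0(0)^2+J_1(0)^2=1$, it follows that $\int_0^\infty J_1(u)^2\,\diff u/u\leq\half$. Hence, for $k\neq0$,
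\[
\int_0^\infty\frac{\diff R}{R^3}\,|\widehat\Gamma_R(\kv)|^2\leq2\pi^2\,|\widehat{\jv}\,(\kv)|^2 .
\]
We integrate over $\kv$ and use Plancherel's theorem.
\end{proof}

The second lemma expresses the quantization of circulation. It holds on every circle in the trap, including those that pass through zeros of $\Psi$.

\begin{lem}[Estimate on one circle]\label{circle}
Let $\mathcal C(\av,R)\subset\bo$ and $s>0$. Put $\Gamma=\Gamma_R(\av)$, $b=\pi\Omega R^2$ and $f=s-|\Psi|$. Then
\begin{equation}\label{onecircle}
\Gamma^2\geq b(2\pi-b)\,s^2+2(\pi-b)\,s\,\Gamma-8\pi^2\oint\left\{\frac{f^2}R+|f|\,|D\Psi|\right\}.
\end{equation}
\end{lem}

\begin{proof}
Set $X=\Gamma/s+b$ and $d=\dist(X,2\pi\Z)$. We claim that
\begin{equation}\label{dist}
s^2d\leq4\pi\oint\left\{\frac{f^2}R+|f|\,|D\Psi|\right\}.
\end{equation}
Suppose first that $|f|\leq s/2$ on the circle. Then $|\Psi|\geq s/2$ there, and $\Psi$ has a winding number $n\in\Z$. The circulation of $\jv/|\Psi|=\nabla\phi-\vec A$ equals $2\pi n-b$. Therefore
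\[
|X-2\pi n|\leq\oint\left|\frac1s-\frac1{|\Psi|}\right||\jv\,|\leq\frac2{s^2}\oint|f|\,|D\Psi| ,
\]
which gives \eqref{dist}. In the opposite case $s^2d\leq\pi s^2\leq4\pi\max f^2$. The maximum of a function on a circle is at most its mean plus half its total variation. By the diamagnetic inequality, the tangential derivative of $f$ is bounded in modulus by $|D\Psi|$ almost everywhere on the circle. Hence
\[
\max f^2\leq\frac1{2\pi R}\oint f^2+\oint|f|\,|D\Psi| ,
\]
and \eqref{dist} follows again.

Next we use the following form of the inequality $n^2\geq n$:
\begin{equation}\label{integer}
X(X-2\pi)\geq-2\pi d .
\end{equation}
Indeed, the left side is nonnegative unless $0<X<2\pi$, and in that case $X(2\pi-X)\leq2\pi\min\{X,2\pi-X\}=2\pi d$. Multiplying \eqref{integer} by $s^2$, expanding, and inserting \eqref{dist} gives \eqref{onecircle}.
\end{proof}

We now average \eqref{onecircle} over the centers, with $s=\sqrt{\rho(\av)}$. The first term on the right side gives the main contribution. The second nearly cancels, because each line element is traversed in opposite directions by two circles. The third is small once $R$ is well above the healing length.

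\begin{pro}[Mean square circulation]\label{scale}
For small $\eta$ and $tL^2\leq R\leq\Omega^{-1/2}L^{-1}$,
\begin{equation}
\|\Gamma_R\|_2^2\geq2\pi^2\,\Omega R^2\,(1-C\eta).
\end{equation}
\end{pro}

\begin{proof}
We keep the centers away from the boundary and from the region of low density. Let $\zeta(u)=\min\{1,[u-1]_+\}$ and
\[
\chi(\av)=\zeta\left(\frac{\rho(\av)}{\eta m}\right)\zeta\left(\frac{m(1-|\av|)}\eta\right),\qquad v=\chi\sqrt\rho ,
\]
both extended by zero outside $\bo$. These are Lipschitz functions supported in
\[
S=\left\{\av\;:\;|\av|\leq1-\eta/m,\ \ \rho(\av)\geq\eta m\right\}.
\]
By \eqref{tf}, $|S|\leq C/m$, $|\nabla\chi|\leq2m/\eta$ and $|\nabla v|\leq Cm^{3/2}/\eta$. Moreover $0\leq\chi\leq1$, with $\chi=1$ unless $\rho<2\eta m$ or $|\av|>1-2\eta/m$. Using \eqref{tf} and \eqref{small} we obtain
\begin{equation}\label{cutoff}
\int\chi\rho\geq1-C\eta,\qquad\|\nabla v\|_2\leq Cm/\eta\leq C\eta\,(\Omega/L)^{1/2}.
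\end{equation}
By \eqref{small} we also have $b=\pi\Omega R^2\leq\pi\eta$ and $R<\eta/m$. In particular $\mathcal C(\av,R)\subset\bo$ for $\av\in S$. We apply Lemma \ref{circle} with $s=\sqrt{\rho(\av)}$, multiply by $\chi(\av)$ and integrate:
\begin{equation}\label{three}
\|\Gamma_R\|_2^2\geq b(2\pi-b)\int\chi\rho-2\pi\left|\int v\,\Gamma_R\right|-8\pi^2\int_S\diff\av\oint\left\{\frac{f^2}R+|f|\,|D\Psi|\right\}.
\end{equation}
By \eqref{cutoff} the first term is at least $2\pi^2\Omega R^2(1-C\eta)$. It remains to bound each of the other two by $C\eta\,\Omega R^2$.

Since $\int_0^{2\pi}\nv^\perp\,\diff\vartheta=0$, a change of variables gives
\[
\int v\,\Gamma_R=R\int_0^{2\pi}\diff\vartheta\int_{\R^2}\diff\rv\,\left[v(\rv-R\nv)-v(\rv)\right]\jv\,(\rv)\cdot\nv^\perp .
\]
The bracket has $L^2$-norm at most $R\|\nabla v\|_2$. By \eqref{apriori} and \eqref{cutoff},
\[
\left|\int v\,\Gamma_R\right|\leq2\pi R^2\,\|\nabla v\|_2\,K^{1/2}\leq C\eta\,\Omega R^2 .
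\]

For the last term of \eqref{three}, let $\av\in S$ and $\rv\in\mathcal C(\av,R)$. By \eqref{tf},
\[
|f|=\left|\sqrt{\rho(\av)}-|\Psi(\rv)|\right|\leq\frac{\left|\rho(\av)-|\Psi(\rv)|^2\right|}{\sqrt{\rho(\av)}}\leq\frac{m^2R+\left|\rho(\rv)-|\Psi(\rv)|^2\right|}{\sqrt{\eta m}} .
\]
Fubini's theorem gives $\int_S\diff\av\oint F\leq2\pi R\int_{\bo}F$ for any function $F(\rv)\geq0$. Hence
\begin{equation}\label{f2}
\int_S\diff\av\oint f^2\leq\frac{4\pi R}{\eta m}\left(m^4R^2|S|+\eps^2P\right)\leq\frac{CR^3}\eta\left(m^2+\frac{t^2P}{R^2}\right)\leq C\eta^3R^3\,\frac\Omega L .
\end{equation}
In the last step we used \eqref{small} and $t^2P/R^2\leq\Omega L^{-3}\leq\eta^4\Omega/L$. Similarly, $\int_S\diff\av\oint|D\Psi|^2\leq2\pi R\,\Omega L$. Together with \eqref{f2} and the Schwarz inequality this yields
\[
\int_S\diff\av\oint\left\{\frac{f^2}R+|f|\,|D\Psi|\right\}\leq C\left(\eta^3L^{-1}+\eta^{3/2}\right)\Omega R^2\leq C\eta\,\Omega R^2 .\qedhere
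\]
\end{proof}

Integration over the radii completes the argument.

\begin{pro}[Energy lower bound]\label{lower}
For small $\eta$, $\ \gpe\geq\tfe+\half\Omega L\,(1-C\eta)$.
\end{pro}

\begin{proof}
The endpoints of the interval in Proposition \ref{scale} have the ratio $\gamma^{-1/2}L^{-3}>1$. By that proposition and Lemma \ref{plancherel},
\[
K\geq(1-C\eta)\,\Omega\int_{tL^2}^{\Omega^{-1/2}L^{-1}}\frac{\diff R}R=(1-C\eta)\,\Omega\left(\half L-3\log L\right).
\]
Since $\log L\leq L^{1/2}\leq\eta L$, the claim follows from \eqref{split}.
\end{proof}

\section{Conclusions}

We have proved the energy asymptotics of \cite{CY} in the full range \eqref{range}, with an explicit remainder. The vortex energy appears as a sum over length scales: every dyadic interval of radii well between the healing length and the vortex spacing contributes $\Omega\log2$ to leading order, because winding numbers are integers. Both restrictions in \eqref{range} come from the single requirement $m^2L\ll\Omega$. The uniform distribution of vorticity for $\Omega\lesssim1/\eps$ is a separate result of \cite{CY}, which we have neither used nor reproved.

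\appendix
\section{The TF Density}

We verify \eqref{tf} from the explicit form of $\rho$, cf.\ \cite{CDY}. Let $\omega_{\rm h}=4/\sqrt\pi$. Solving $\int_{\bo}[\lambda+\omega^2r^2/8]_+=1$ for $\lambda$ gives
\begin{equation}
\rho(r)=\begin{cases}
\dfrac1\pi+\dfrac{\omega^2}{16}\,(2r^2-1)&\text{if }\omega\leq\omega_{\rm h},\\[3mm]
\dfrac{\omega^2}8\left[r^2-1+\dfrac{\omega_{\rm h}}\omega\right]_+&\text{if }\omega>\omega_{\rm h}.
\end{cases}
\end{equation}
In both cases $0\leq\rho'\leq\omega^2/4\leq m^2$ almost everywhere. In the first case $\rho\leq2/\pi$, and the support has area $\pi\leq\pi(1+\omega_{\rm h})/m$. In the second case $\rho\leq\omega/(2\sqrt\pi)$, and the support has area $\pi\omega_{\rm h}/\omega\leq2\pi\omega_{\rm h}/m$.

\end{document}
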